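\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SL}{SL(2,\RR)}
\newcommand{\block}[1]{p^{(#1)}}
\newcommand{\Aev}{\widetilde{\mathcal{A}}}
\DeclareMathOperator{\tr}{tr}

\title[Short proofs of uniformity of cocycles]{Leading sequences, simple Toeplitz subshifts and short proofs of uniformity of cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grigorchuk, Lenz, Nagnibeda and Sell proved that the leading sequence condition forces all locally constant $\SL$-cocycles to be uniform, and that every simple Toeplitz subshift satisfies this condition. We give short proofs of both theorems, using only linear algebra in dimension two. The first follows from a determinant inequality and needs neither minimality nor unique ergodicity. The second follows from the Cayley--Hamilton theorem: either the cocycle grows subexponentially, or the matrices of the Toeplitz blocks stay within bounded distance of the multiples of one matrix of rank one.
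\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is the growth of matrix products along the elements of a subshift $(\Omega,T)$. A continuous function $A:\Omega\longrightarrow\SL$ generates the \emph{cocycle}
\[
A(n,\omega):=A(T^{n-1}\omega)\cdots A(\omega),\qquad
A(-n,\omega):=A(n,T^{-n}\omega)^{-1}\qquad (n\geq 1),
\]
with $A(0,\omega):=Id$. One calls $A$ \emph{uniform} if there is a number $\Lambda$ with
\[
\frac1n\log\|A(n,\omega)\|\longrightarrow\Lambda,\quad n\to\infty,\qquad\text{uniformly in }\omega\in\Omega .
\]
This notion goes back to Walters \cite{Wal} and Furman \cite{Fur}.

For locally constant $A$, uniformity is of interest because it leads to Cantor spectrum of Lebesgue measure zero for aperiodic Schr\"odinger and Jacobi operators \cite{Len,BP}. Damanik and Lenz \cite{DL} established it under the Boshernitzan condition. Simple Toeplitz subshifts may violate that condition, but Liu and Qu \cite{LiuQu} showed by a trace map analysis that their Schr\"odinger cocycles are uniform nonetheless. Arbitrary locally constant cocycles were then treated by Grigorchuk, Lenz, Nagnibeda and Sell \cite{GLNS}. They introduced the \emph{leading sequence condition} (LSC) and proved the following two theorems.
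\begin{itemize}
\item Over a minimal uniquely ergodic subshift with (LSC), all locally constant cocycles are uniform \cite[Theorem 2.5]{GLNS}.
\item Simple Toeplitz subshifts satisfy (LSC), so all locally constant cocycles over them are uniform \cite[Theorem 5.5]{GLNS}.
\end{itemize}
We reprove both, as Theorem~\ref{t:lsc} and Theorem~\ref{t:toeplitz}. The proofs rely on no outside result. The first theorem comes out slightly stronger: minimality and unique ergodicity are not assumed, and there is a converse.

The only earlier proof in this generality that we know is that of \cite{GLNS}, which is also presented in \cite{Sell}. For the first theorem, it combines a lemma of Ruelle with a case analysis to get a lower bound with \emph{some} positive rate. It then appeals to \cite[Theorem 3]{Len3} to pass from this bound to uniformity. For the second theorem, it proves in addition a convergence theorem for subadditive functions on words, checks the hypotheses of that theorem by counting disjoint copies of prefixes, runs a Gordon argument, and takes strict ergodicity from \cite{LiuQu}.

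Our method is as follows. For the first theorem we keep the idea of \cite{GLNS} of comparing the two contracted directions of a leading sequence. Their determinant gives the lower bound with the \emph{exact} rate in one line, so that neither the case analysis nor \cite{Len3} is needed. For the second theorem we reverse the order of the argument: uniformity is proved directly, and (LSC) is a consequence. The matrices $P_k$ of the Toeplitz blocks satisfy
\[
P_{k+1}=(\text{scalar})\cdot P_k-(\text{scalar})\cdot(\text{matrix from a finite set}),
\]
where the scalars are Chebyshev polynomials in a trace $t_k$. If $(t_k)$ has a bounded subsequence, the growth rate is at most half of itself, hence zero. Otherwise the recursion telescopes to $P_k=c_kQ+O(1)$ with $Q$ of rank one, and this yields an invariant cone. Subadditive convergence theorems, word frequencies and the Gordon argument all drop out.

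Several ingredients are borrowed. Lemma~\ref{l:contracted} is the easy half of Ruelle's lemma \cite{Rue}, with its usual proof. The leading sequences of a simple Toeplitz subshift are those of \cite{GLNS}, up to a shift. Chebyshev polynomials were used for these subshifts in \cite{LiuQu}; see also \cite[Section 3]{DLQ}, where they serve to derive a recursion for traces. Distinguishing bounded from escaping traces is classical for substitution potentials, see e.g.\ \cite{BBG}, and invariant cones are a standard tool, see e.g.\ \cite{ABY}. The step that we have not seen elsewhere is to sum the recursion for the matrices themselves. It gives the estimate \eqref{e:rank-one}, which controls all letters at once.

Section~\ref{s:background} fixes notation. Section~\ref{s:lsc} treats subshifts with (LSC), and Section~\ref{s:spectral} records the spectral consequence. Section~\ref{s:simple} treats simple Toeplitz subshifts.

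\section{Background on subshifts and matrices}\label{s:background}

This section collects our notation and two elementary formulas.

\bigskip

Let $\mathcal{A}$ be a finite set and let $T$ be the shift on $\mathcal{A}^\ZZ$, $(T\omega)(n)=\omega(n+1)$. A \emph{subshift} is a nonempty closed set $\Omega\subset\mathcal{A}^\ZZ$ with $T\Omega=\Omega$. We write $\mathcal{W}(\Omega)_n$ for the set of words of length $n$ that occur in elements of $\Omega$. A function $A$ on $\Omega$ is \emph{locally constant} if, for some $N$, the value $A(\omega)$ is determined by $\omega(-N)\ldots\omega(N)$. For locally constant $A:\Omega\longrightarrow\SL$ the letter $N$ always has this meaning, and $K:=\max_\omega\|A(\omega)\|$.

Norms are Euclidean, and $x\wedge y$ is the determinant of $x,y\in\RR^2$. Thus $|x\wedge y|\leq\|x\|\|y\|$. Every $B\in\SL$ satisfies
\[
Bx\wedge By=x\wedge y,\qquad \|B^{-1}\|=\|B\|\geq1,\qquad \min_{\|x\|=1}\|Bx\|=\|B\|^{-1}.
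\]
In particular, for $B,C,D\in\SL$,
\begin{equation}\label{e:chop}
\bigl|\log\|BCD\|-\log\|C\|\bigr|\leq\log\|B\|+\log\|D\| .
\end{equation}
Finally, the definition of the cocycle gives
\begin{equation}\label{e:cocycle}
A(m+n,T^{-m}\omega)=A(n,\omega)\,A(-m,\omega)^{-1}\qquad(m,n\geq0).
\end{equation}

\section{(LSC) and uniformity}\label{s:lsc}

Here we recall (LSC) and show that its two conditions on cocycles are equivalent to uniformity.

\bigskip

Let $\omega^{(1)},\ldots,\omega^{(r)}\in\Omega$ and let $A:\Omega\longrightarrow\SL$ be locally constant. Consider the following conditions.
\begin{itemize}
\item[($\alpha$)] For all large $L$, every word in $\mathcal{W}(\Omega)_L$ equals $\omega^{(j)}(-m+1)\ldots\omega^{(j)}(L-m)$ for some $j$ and some $m\in\{0,\ldots,L\}$.
\item[($\beta$)] There is a $\Lambda$ with $\lim_{n\to\pm\infty}\frac{1}{|n|}\log\|A(n,\omega^{(j)})\|=\Lambda$ for all $j$ and both signs.
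\item[($\gamma$)] There are no $j$ and $v\in\RR^2\setminus\{0\}$ for which both limits $\lim_{n\to\pm\infty}\frac1{|n|}\log\|A(n,\omega^{(j)})v\|$ exist and are negative.
\end{itemize}

\begin{definition}[Leading sequence condition, \cite{GLNS}]
A subshift satisfies \emph{(LSC)} if it contains $\omega^{(1)},\ldots,\omega^{(r)}$ with $(\alpha)$ such that $(\beta)$ and $(\gamma)$ hold for every locally constant $A$.
\end{definition}

\begin{lemma}[Contracted direction]\label{l:contracted}
Let $M_n\in\SL$, $n\geq0$, satisfy $\|M_{n+1}M_n^{-1}\|\leq K$ and $\frac1n\log\|M_n\|\to\Lambda>0$. Then $\frac1n\log\|M_nv\|\to-\Lambda$ for some unit vector $v$.
\end{lemma}

\begin{proof}
Take unit vectors $v_n$ with $\|M_nv_n\|=\|M_n\|^{-1}$, with signs chosen so that $\langle v_n,v_{n+1}\rangle\geq0$. Then
\[
\frac{\|v_n-v_{n+1}\|}{\sqrt2}\leq|v_n\wedge v_{n+1}|=|M_{n+1}v_n\wedge M_{n+1}v_{n+1}|\leq\frac{K}{\|M_n\|\|M_{n+1}\|}=e^{-2\Lambda n+o(n)} .
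\]
So $(v_n)$ converges to a unit vector $v$, and $\|v-v_n\|\leq e^{-2\Lambda n+o(n)}$. Hence
\[
\|M_n\|^{-1}\leq\|M_nv\|\leq\|M_n\|^{-1}+\|M_n\|\|v-v_n\|\leq e^{-\Lambda n+o(n)} .\qedhere
\]
\end{proof}

\begin{theorem}[Uniformity under (LSC)]\label{t:lsc}
Let $(\Omega,T)$ be a subshift with $(\alpha)$. A locally constant $A:\Omega\longrightarrow\SL$ is uniform if and only if it satisfies $(\beta)$ and $(\gamma)$. In particular, over a subshift with (LSC) every locally constant $A$ is uniform.
\end{theorem}

\begin{proof}
For fixed $j$ we write $M_n:=A(n,\omega^{(j)})$, $n\in\ZZ$.

\smallskip

\textit{$(\beta)$ and $(\gamma)$ imply uniformity:} There are linearly independent vectors $v_+,v_-$ with
\[
\frac1n\log\|M_{\pm n}v_\pm\|\longrightarrow-\Lambda,\qquad n\to\infty .
\]
Indeed, for $\Lambda=0$ any basis will do. For $\Lambda>0$ we apply Lemma~\ref{l:contracted} to $(M_n)_{n\geq 0}$ and $(M_{-n})_{n\geq 0}$, and independence is $(\gamma)$. For $m,n\geq0$ we have
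\[
|v_+\wedge v_-|=|M_nv_+\wedge M_nv_-|\leq\|M_nv_+\|\,\|M_nM_{-m}^{-1}\|\,\|M_{-m}v_-\| ,
\]
and therefore, by \eqref{e:cocycle},
\[
\frac{|v_+\wedge v_-|}{\|M_nv_+\|\,\|M_{-m}v_-\|}\leq\|A(m+n,T^{-m}\omega^{(j)})\|\leq\|M_n\|\,\|M_{-m}\| .
\]
So for every $\varepsilon>0$ there is a $C_\varepsilon$ such that, for all $0\leq m\leq L$ and each of the finitely many $j$,
\begin{equation}\label{e:leading}
\bigl|\log\|A(L,T^{-m}\omega^{(j)})\|-\Lambda L\bigr|\leq\varepsilon L+C_\varepsilon .
\end{equation}
Now let $L$ be large and $\omega\in\Omega$. By $(\alpha)$, $\omega$ agrees on $\{1,\ldots,L\}$ with some $T^{-m}\omega^{(j)}$, $0\leq m\leq L$. The products $A(L,\omega)$ and $A(L,T^{-m}\omega^{(j)})$ then have the same factors, apart from at most $N+1$ at either end. By \eqref{e:chop}, the logarithms of their norms differ by at most $4(N+1)\log K$. With \eqref{e:leading}, this is uniformity.

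\smallskip

\textit{Uniformity implies $(\beta)$ and $(\gamma)$:} Condition $(\beta)$ follows from $\|A(-n,\omega)\|=\|A(n,T^{-n}\omega)\|$. For $(\gamma)$, let $v,w$ be orthonormal with $v\wedge w=1$. Every $x\in\RR^2$ satisfies $M_{-n}^{-1}x=(x\wedge M_{-n}w)\,v+(M_{-n}v\wedge x)\,w$, whence
\[
\|M_nM_{-n}^{-1}\|\leq\|M_{-n}\|\,\|M_nv\|+\|M_{-n}v\|\,\|M_n\| .
\]
By \eqref{e:cocycle} and uniformity, the left side is $e^{2\Lambda n+o(n)}$. If $v$ violated $(\gamma)$, the right side would be at most $e^{(\Lambda-\eta)n+o(n)}$ for some $\eta>0$. This is impossible as $\Lambda\geq0$.
\end{proof}

\section{Spectra of Jacobi operators}\label{s:spectral}

This section recalls how Cantor spectrum follows from uniformity. The deduction is the same as in \cite{GLNS}, and it is not used in the rest of the note.

\bigskip

Let $(\Omega,T)$ be a minimal uniquely ergodic subshift, and let $f:\Omega\longrightarrow\RR\setminus\{0\}$ and $g:\Omega\longrightarrow\RR$ be locally constant. Assume that $(f,g)$ is \emph{aperiodic}, i.e.\ $(f,g)\circ T^n\neq(f,g)$ for all $n\geq1$. Define $H_\omega$ on $\ell^2(\ZZ)$ by
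\[
(H_\omega\psi)(n)=f(T^n\omega)\psi(n-1)+f(T^{n+1}\omega)\psi(n+1)+g(T^n\omega)\psi(n).
\]
By \cite[Theorem 3]{BP}, the spectrum of $H_\omega$ is a Cantor set of Lebesgue measure zero provided that
\[
M^E(\omega):=\begin{pmatrix}\frac{E-g(T\omega)}{f(T^2\omega)}&\frac{-1}{f(T^2\omega)}\\ f(T^2\omega)&0\end{pmatrix}
\]
is uniform for every $E\in\RR$. Since $M^E$ is locally constant, Theorem~\ref{t:lsc} gives back \cite[Theorem 3.2]{GLNS}.

\begin{coro}\label{c:cantor}
In this situation, (LSC) implies that the spectrum of every $H_\omega$ is a Cantor set of Lebesgue measure zero.
\end{coro}

\section{Uniformity and (LSC) for simple Toeplitz subshifts}\label{s:simple}

In this section we prove uniformity over simple Toeplitz subshifts directly. Theorem~\ref{t:lsc} enters only at the very end, to deduce (LSC).

\bigskip

Let $a_k\in\mathcal{A}$ and integers $n_k\geq2$ be given for $k\geq0$. Let $\block{-1}$ be the empty word and put
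\[
\block{k+1}:=(\block{k}a_{k+1})^{n_{k+1}-1}\block{k},\qquad \ell_k:=|\block{k}|+1=n_0\cdots n_k .
\]
The associated \emph{simple Toeplitz subshift} $\Omega$ consists of those $\omega\in\mathcal{A}^\ZZ$ whose finite subwords each occur in some $\block{k}$. Let $\Aev$ be the set of letters that appear infinitely often in $(a_k)$, and fix $\widetilde k\geq 0$ with $a_k\in\Aev$ for all $k>\widetilde k$. The customary assumptions $a_k\neq a_{k+1}$ and $\#\Aev\geq2$ will not be needed.

The word $\block{k}$ is a prefix and a suffix of $\block{k+1}$. So for $b\in\Aev$ there is a sequence $\omega^{(b)}$ that shows $\block{k}b\block{k}$, with the middle letter at position $0$, for every $k$. It lies in $\Omega$, since $\block{k}b\block{k}$ is a prefix of $\block{k+1}$ whenever $a_{k+1}=b$.

\begin{prop}[Blocks and leading sequences]\label{p:blocks}
\leavevmode
\begin{itemize}
\item[(a)] For $k\geq\widetilde k$, every $\omega\in\Omega$ is a two-sided concatenation of words $\block{k}b$ with $b\in\Aev$.
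\item[(b)] The sequences $\omega^{(b)}$, $b\in\Aev$, satisfy $(\alpha)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By induction, each $\block{j}$ with $j>k$ consists of copies of $\block{k}$ separated by single letters from $\Aev$. Hence every window $\omega(-n)\ldots\omega(n)$ fits this pattern in one of $\ell_k$ possible alignments. Some alignment works for infinitely many $n$, and thus for all of $\omega$.

\smallskip

(b) Let $w\in\mathcal{W}(\Omega)_L$ with $L\geq\ell_{\widetilde k}$, and let $k$ be minimal such that $w$ occurs in $\block{k+1}$. Then $k\geq\widetilde k$. By minimality of $k$, the occurrence covers one of the separating letters $b=a_{k+1}\in\Aev$. The parts of $\block{k+1}$ to the left and to the right of that letter have the form $(\block{k}b)^i\block{k}$, so each is both a suffix and a prefix of $\block{k+1}$. Hence $w$ occurs in $\omega^{(b)}$ on an interval containing $0$.
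\end{proof}

We now fix a locally constant $A:\Omega\longrightarrow\SL$ and pass from blocks to matrices. Uniformity is unaffected if $A$ is replaced by $A\circ T^N$, so we may assume that $A(\omega)$ is determined by $\omega(0)\ldots\omega(2N)$. Choose $k_0\geq\widetilde k$ such that $u:=\block{k_0}$ has length at least $2N$. For $b\in\Aev$, the matrix $A(\ell_{k_0},\omega)$ is the same for all $\omega$ in which $ubu$ starts at position $0$. Call it $G_b$, and put $\kappa:=\max_{b}\|G_b\|\geq1$. Define
\begin{equation}\label{e:P}
P_{k_0}:=Id,\qquad P_{k+1}:=P_k\,(G_{a_{k+1}}P_k)^{n_{k+1}-1}\qquad(k\geq k_0).
\end{equation}
We have $\block{k+1}b=(\block{k}a_{k+1})^{n_{k+1}-1}\block{k}b$, and $\block{k}$ begins with $u$. By induction, the product of $A$ along a block $\block{k}b$ that is followed by $u$ is therefore $G_bP_k$. So Proposition~\ref{p:blocks}(a) gives, for $k\geq k_0$, $n\geq2\ell_k$ and $\omega\in\Omega$,
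\begin{equation}\label{e:product}
A(n,\omega)=B\,(G_{b_m}P_k)\cdots(G_{b_1}P_k)\,D
\end{equation}
with $b_i\in\Aev$, $|n-m\ell_k|\leq2\ell_k$ and $B,D\in\SL$ of norm at most $K^{\ell_k}$.

Uniformity means equality of the two nonnegative numbers
\[
\underline\Lambda:=\liminf_{n\to\infty}\,\min_{\omega}\frac{\log\|A(n,\omega)\|}{n},\qquad
\overline\Lambda:=\limsup_{n\to\infty}\,\max_{\omega}\frac{\log\|A(n,\omega)\|}{n}.
\]
Put $\lambda_k:=\log(\kappa\|P_k\|)/\ell_k\geq0$. Submultiplicativity of the norm gives $\lambda_{k+1}\leq\lambda_k$ by \eqref{e:P}, and $\overline\Lambda\leq\lambda_k$ by \eqref{e:product}. Thus
\begin{equation}\label{e:upper}
0\leq\underline\Lambda\leq\overline\Lambda\leq\lambda:=\lim_{k\to\infty}\lambda_k ,
\end{equation}
and our task is to show $\underline\Lambda\geq\lambda$.

Define $s_0(t):=0$, $s_1(t):=1$ and $s_{j+1}(t):=t\,s_j(t)-s_{j-1}(t)$. Induction on $j$ shows that
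\begin{equation}\label{e:cheb}
|s_j(t)|\leq(1+|t|)^j\quad\text{for all }t,\qquad |s_{j+1}(t)|\geq2|s_j(t)|\quad\text{for }|t|\geq3 .
\end{equation}
By the Cayley--Hamilton theorem, $X^n=s_n(\tr X)X-s_{n-1}(\tr X)\,Id$ for $X\in\SL$ and $n\geq 1$. We apply this to $X=G_{a_{k+1}}P_k$. Since $P_{k+1}=G_{a_{k+1}}^{-1}X^{n_{k+1}}$, we obtain
\begin{equation}\label{e:key}
P_{k+1}=s_{n_{k+1}}(t_k)\,P_k-s_{n_{k+1}-1}(t_k)\,G_{a_{k+1}}^{-1},\qquad t_k:=\tr(G_{a_{k+1}}P_k).
\end{equation}

\begin{prop}[Bounded traces]\label{p:bounded}
If $(t_k)$ has a bounded subsequence, then $\lambda=0$.
\end{prop}

\begin{proof}
By \eqref{e:cheb} and \eqref{e:key}, $\|P_{k+1}\|\leq2\kappa\,(1+|t_k|)^{n_{k+1}}\|P_k\|$. Multiply by $\kappa$, take logarithms and divide by $\ell_{k+1}=n_{k+1}\ell_k$. As $n_{k+1}\geq2$, this gives
\[
\lambda_{k+1}\leq\frac{\lambda_k}{2}+\frac{\log\bigl(2\kappa(1+|t_k|)\bigr)}{\ell_k}.
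\]
Passing to the limit along the subsequence, we find $\lambda\leq\lambda/2$.
\end{proof}

\begin{prop}[Escaping traces]\label{p:escaping}
If $|t_k|\to\infty$, then $\underline\Lambda\geq\lambda$.
\end{prop}

\begin{proof}
\textit{A limit of rank one:} Let $|t_k|\geq3$ for all $k\geq k_1$. For these $k$, \eqref{e:cheb} and \eqref{e:key} give
\[
P_{k+1}=\sigma_k\,(P_k+R_k)\qquad\text{with}\quad\sigma_k:=s_{n_{k+1}}(t_k),\quad|\sigma_k|\geq2,\quad\|R_k\|\leq\kappa .
\]
Put $c_{k_1}:=1$ and $c_{k+1}:=\sigma_kc_k$. Then $P_{k+1}/c_{k+1}-P_k/c_k=R_k/c_k$. Summing a geometric series, we see that $P_k/c_k$ converges to a matrix $Q$ with
\begin{equation}\label{e:rank-one}
\|P_k-c_kQ\|\leq2\kappa\qquad(k\geq k_1).
\end{equation}
As $\det Q=\lim_k c_k^{-2}=0$, we can write $Qx=\varphi(x)\,q$ with a vector $q$ and a linear functional $\varphi$ of norm one. By \eqref{e:rank-one},
\[
t_k=c_k\tr(G_{a_{k+1}}Q)+O(1)=c_k\,\varphi(G_{a_{k+1}}q)+O(1).
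\]
Each $b\in\Aev$ equals $a_{k+1}$ for infinitely many $k$, and $|t_k|\to\infty$. Hence
\[
\varphi(G_bq)\neq0\qquad\text{for every }b\in\Aev .
\]

\smallskip

\textit{An invariant cone:} We can thus choose $\rho,\delta>0$ such that the finitely many vectors $G_bq$ lie in the open set
\[
U:=\{y\in\mathcal{C}:|\varphi(y)|>\delta\},\qquad\text{where}\quad\mathcal{C}:=\{x\in\RR^2:\|x\|<\rho\,|\varphi(x)|\}.
\]
For $x\in\mathcal{C}$ and $b\in\Aev$, \eqref{e:rank-one} gives
\[
\left\|\frac{G_bP_kx}{c_k\,\varphi(x)}-G_bq\right\|\leq\frac{2\kappa^2\rho}{|c_k|}.
\]
So for all large $k$, independently of $x$ and $b$, the vector $G_bP_kx/(c_k\varphi(x))$ lies in $U$. This says that
\[
G_bP_kx\in\mathcal{C}\qquad\text{and}\qquad|\varphi(G_bP_kx)|\geq\delta|c_k|\,|\varphi(x)| .
\]
Iterating from any $x\in\mathcal{C}$, we get $\|(G_{b_m}P_k)\cdots(G_{b_1}P_k)\|\geq(\delta|c_k|)^m/\rho$ for all $b_1,\ldots,b_m\in\Aev$. By \eqref{e:product} and \eqref{e:chop},
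\[
\underline\Lambda\geq\frac{\log(\delta|c_k|)}{\ell_k}=\lambda_k-\frac1{\ell_k}\log\frac{\kappa\|P_k\|}{\delta|c_k|}
\]
for all large $k$. Since $\|P_k\|/|c_k|\to\|Q\|>0$, the right side tends to $\lambda$.
\end{proof}

Putting the pieces together, we arrive at the second main result.

\begin{theorem}[Simple Toeplitz subshifts]\label{t:toeplitz}
Over a simple Toeplitz subshift, every locally constant $A:\Omega\longrightarrow\SL$ is uniform. Moreover, the subshift satisfies (LSC).
\end{theorem}

\begin{proof}
Either Proposition~\ref{p:bounded} or Proposition~\ref{p:escaping} applies. In both cases \eqref{e:upper} gives $\underline\Lambda=\overline\Lambda=\lambda$, so $A$ is uniform. Condition $(\alpha)$ is Proposition~\ref{p:blocks}(b), and $(\beta)$ and $(\gamma)$ then follow from Theorem~\ref{t:lsc}.
\end{proof}

\begin{Remark}[Positivity of the exponent]
The proof also shows that $\Lambda>0$ holds exactly if $|t_k|\to\infty$, because in that case $\delta|c_k|>1$ for large $k$.
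\end{Remark}

\begin{Remark}[Applications]
Aperiodic simple Toeplitz subshifts are minimal and uniquely ergodic \cite[Corollary 2.1]{LiuQu}, so Corollary~\ref{c:cantor} applies to them. This is the spectral input for the results on Schreier graphs of spinal groups in \cite[Section 7]{GLNS}. The identification of those graphs with simple Toeplitz words, and the verification of (LSC) for Sturmian subshifts in \cite[Section 6]{GLNS}, are separate matters that we have not revisited.
\end{Remark}

\end{document}
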